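\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\G{{\Gamma}}
\def\L{{\mathcal{L}}}
\def\D{{\mathcal{D}}}
\def\jj{{\bf j}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{E}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title{Large graphs whose normalized Laplacian has three eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the connected graphs with three normalized Laplacian
eigenvalues in which a non-trivial eigenvalue differs from $1$ by more than
$2n^{-c}$, where $n$ is the number of vertices and $c>0$ is an absolute constant.
They are complete bipartite, regular complete multipartite, Latin square graphs,
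or intersection graphs built from Steiner systems. We also classify the cones,
and the graphs whose minimum valency is less than a small power of $n$. In these
ranges at most three distinct valencies occur. Closer to $1$, we construct
superexponentially many cospectral non-regular examples from affine planes.
\end{abstract}

\section{Introduction}

A classical theorem of Sims and Neumaier \cite{N} states that all but finitely
many strongly regular graphs with a given smallest eigenvalue $-m\le -2$ are
complete multipartite graphs, Latin square graphs, or block graphs of Steiner
systems. The bound on the exceptions was recently improved by Koolen, Lv,
Markowsky, and Park \cite{KLMP}. Much less is known about non-regular graphs with
three eigenvalues; for the adjacency matrix, see \cite{CGGK,vD,GY}.

For the normalized Laplacian, such graphs were first studied by Van Dam and Omidi
\cite{vDO} and by Cavers \cite{C}. The main theorem of \cite{vDO} characterizes
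them by weighted numbers of common neighbors. It is used there to determine, among
others, the triangle-free examples, the cones over regular graphs, and the
examples with a vertex of valency one. Van Dam and Omidi considered a
classification to be out of reach, and asked for an upper bound on the number of
distinct valencies. Since then, Huang and Huang \cite{HH} have settled the case
that one of the eigenvalues equals $1$, and the graphs with an eigenvalue of
multiplicity $n-3$ have been determined; see Tian and Wang \cite{TW}.

In this paper, we turn the characterization into a classification, unless both
non-trivial eigenvalues are close to $1$. Let $\eps$ be the largest distance
from $1$ of a non-trivial eigenvalue. We show that every example with more than
$(2/\eps)^C$ vertices, where $C$ is an absolute constant, belongs to one of four
explicit families (Theorem \ref{main}). This extends the theorem of Sims and
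Neumaier, with no assumption on the valencies. We also show that an example with
minimum valency $\delta$ and more than $(2\delta)^{C'}$ vertices is complete
bipartite or a cone (Theorem \ref{minval}), and we determine all cones. It follows
that the number of distinct valencies is bounded by a polynomial in $1/\eps$, and
by a polynomial in $\delta$. Finally, a prolific construction shows that the
polynomial form of these thresholds cannot be improved.

\section{Basics}

Throughout, $\G$ is a connected simple graph with $n$ vertices and $e$ edges.
We write $A$ for its adjacency matrix, $\G(u)$ for the set of neighbors of $u$,
$d=(d_u)$ for the vector of valencies, and $D$ for the corresponding diagonal
matrix. The all-ones vector and matrix are $\jj$ and $J$, and $\circ$ is the
entrywise product. A {\sl cone} is a graph with a vertex of valency $n-1$, and a
{\sl biregular} graph has exactly two distinct valencies.

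We assume that the normalized Laplacian $\L=I-D^{-1/2}AD^{-1/2}$ of $\G$ has
exactly three distinct eigenvalues $0<\theta_1<\theta_2$, and we put
$$r=1-\theta_1,\qquad s=\theta_2-1,\qquad \eps=\max\{r,s\},\qquad
t=\frac{\theta_1\theta_2}{2e}.$$
Then $0\le r<1$ and $0<s\le1$ (see \cite[Lemma 1]{vDO}). The transition matrix
$P=D^{-1}A$ has eigenvalues $1,r,-s$, with multiplicities $1,m_1,m_2$, say. In
matrix form, the characterization \cite[Thm.~1]{vDO} reads
\begin{equation}\label{vdo}
AD^{-1}A=t\,dd^{\top}+(r-s)A+rsD.
\end{equation}
In particular, $\G$ has diameter two, and if it is regular, then it is strongly
regular.

A {\sl Latin square graph} is the block graph of a transversal design of index
one. By a {\sl conference cone} we mean the cone over the disjoint union of an
isolated vertex and a conference graph. We need the following known results.

\begin{lem}\label{known}
{\rm (i) \cite[Thm.~2.1]{HH}} If $r=0$, then $\G$ is complete bipartite or regular
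complete multipartite.\\
{\rm (ii) \cite[Prop.~6]{vDO}} If $\G$ is a cone over a regular graph, then the
latter is a disjoint union of cliques of equal order.\\
{\rm (iii) \cite[Prop.~7]{vDO}, \cite{C}} If $\G$ has a vertex of valency one, then
it is a star or a conference cone. A conference cone has
$\eps=(1+\sqrt{n-2})/(n-1)$.\\
{\rm (iv) \cite{N}} A primitive strongly regular graph with parameters
$(n,k,\lambda,\mu)$ and integral smallest adjacency eigenvalue $-m$ has
$\mu\le m^3(2m-3)$. Its second largest eigenvalue is at most
$\frac12m(m-1)(\mu+1)-1$, unless it is a Latin square graph or the block graph of
a $2$-$(v,m,1)$ design.
\end{lem}

It is convenient to rescale the valencies. We call $x_u=sd_u$ the {\sl size} of
the vertex $u$, and $w(S)=\sum_{u\in S}1/x_u$ the {\sl weight} of a set $S$ of
vertices. Put
$$\rho=1/s,\qquad \tau=r/s,\qquad K=s^3/t,\qquad X=sD.$$
Thus $d_u=\rho x_u$ and $\tau=r\rho$. Equation (\ref{vdo}) becomes
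$AX^{-1}A=xx^{\top}/K+(\tau-1)A+\tau X$, that is,
\begin{align}
w(\G(u))&=\tau x_u+x_u^2/K,\label{one}\\
w(\G(u)\cap\G(v))&=x_ux_v/K+(\tau-1)A_{uv}\qquad(u\ne v).\label{two}
\end{align}
From the definition of $t$, and by summing (\ref{one}), we get
\begin{equation}\label{sums}
\sum_u x_u=(\rho-\tau)(\rho+1)K,\qquad \rho n=\tau\sum_ux_u+\frac1K\sum_ux_u^2.
\end{equation}

Let $G=A+X$. The matrix $X^{-1/2}GX^{-1/2}$ has unit diagonal and eigenvalues
$\rho+1$, $\tau+1$, and $0$. So $G$ is positive semidefinite, and
\begin{equation}\label{gram}
GX^{-1}G=(\tau+1)G+xx^{\top}/K,\qquad \rk G=\frac{n-\rho+\tau}{\tau+1}.
\end{equation}
The principal minors of order two show that $x_ux_v\ge1$ if $u$ and $v$ are
adjacent. Hence $\tau x_u\le w(\G(u))\le\rho x_u^2$, so that
\begin{equation}\label{low}
x_u\ge r\quad\text{for all }u.
\end{equation}

\section{Valencies}

Equation (\ref{one}) gives the sum of the reciprocals of the sizes of the
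neighbors of a vertex. The sum of the sizes themselves turns out to be determined
too, and this yields a relation among the valencies.

\begin{thm}\label{ident}
{\rm (i)} With $\gamma=n-\tau(\rho-\tau+1)K$, every vertex $u$ satisfies
$$\sum_{v\sim u}x_v=(\tau-1)x_u^2+\gamma x_u+\tau K.$$
{\rm (ii)} Summing over all pairs of vertices, we have
$$\sum_{\{u,v\}}(x_u-x_v)^2\,(x_ux_v-K)\Big(1+\frac{\tau K}{x_ux_v}\Big)=0.$$
\end{thm}

\begin{proof}
Let $Q=X^{-1}A$ and $\bar x=X^{-1}\jj$. Then $Q\jj=\rho\jj$, and
$Q\bar x=\tau\jj+x/K$ by (\ref{one}). Applying
$Q^2=\jj x^{\top}/K+(\tau-1)Q+\tau I$ to $\bar x$ gives
$Qx=(\tau-1)x+\gamma\jj+\tau K\bar x$, which is (i).

Put $g=x+K\bar x$ and $h=x-\tau K\bar x$. Modulo $\jj$, we have $Qg\equiv\tau g$
and $Qh\equiv-h$. So after subtracting multiples of $\jj$, the vectors $g$ and $h$
lie in the eigenspaces of $Q$ for $\tau$ and $-1$. The three eigenspaces of $Q$
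are mutually orthogonal for the inner product defined by $X$. Therefore
$\sum_{\{u,v\}}x_ux_v(g_u-g_v)(h_u-h_v)=0$, which is (ii).
\end{proof}

Part (i) of the following was shown for two valencies in \cite[Lemma 2]{vDO}. Its
analogue for the adjacency matrix is due to Van Dam \cite{vD}.

\begin{cor}\label{val}
{\rm (i)} If $\G$ has at most three distinct valencies, then the partition of the
vertices by valency is equitable.\\
{\rm (ii)} If $\G$ is not regular, then $\min_u x_u^2<K<\max_u x_u^2$. If $\G$ is
biregular, then $K$ is the product of the two sizes.\\
{\rm (iii)} If some vertex has the same valency as all its neighbors, then $\G$ is
regular.
\end{cor}

\begin{proof}
The sums $\sum_{v\sim u}x_v^i$ for $i=-1,0,1$ depend only on $x_u$. With at most
three sizes, they determine the number of neighbors of each size, which proves
(i). They also determine $\sum_{v\sim u}(x_v-x_u)^2/x_v$. If this vanishes for one
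vertex, then it vanishes for all vertices of the same size, and (iii) follows by
connectivity. Part (ii) is immediate from Theorem \ref{ident}(ii).
\end{proof}

\section{Steiner graphs and cones}

Let $\D$ be a $2$-$(v,k,1)$ design with $v\ge k\ge2$, and let $\lambda\ge0$ be an
integer. The {\sl Steiner graph} $S(\D,\lambda)$ has as vertices the blocks of
$\D$, together with $\lambda$ copies of each singleton. Two vertices are adjacent
if they intersect. For $\lambda=0$ this is the block graph of $\D$. The cases that
$\lambda=1$, that $\D$ is a projective plane, and that $v=k$ occur in \cite{vDO}.
The last of these is the cone over $k$ disjoint cliques of order $\lambda$.

\begin{prop}\label{steiner}
Every non-complete Steiner graph has three $\L$-eigenvalues. Moreover, $\G$ is a
Steiner graph with $\lambda\ge1$ if and only if it is biregular and has a vertex
of size $1$.
\end{prop}

\begin{proof}
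Let $q$ be the replication number of $\D$, let $N$ be the vertex-point incidence
matrix of $S(\D,\lambda)$, and let $Y$ be the diagonal matrix of the cardinalities
of the vertices. Then
$$D=(q+\lambda-1)Y,\qquad A+Y=NN^{\top},\qquad
N^{\top}Y^{-1}N=\Big(\lambda+\frac{q-1}k\Big)I+\frac1kJ.$$
So there are at most three $\L$-eigenvalues, and exactly three if the graph is not
complete. If $\lambda\ge1$, then $NN^{\top}$ is singular, so $X=Y$ and the sizes
are $1$ and $k$.

Conversely, let $\G$ be biregular with sizes $1$ and $k$. Some edge joins the two
sizes, so $k>1$, and $K=k$ by Corollary \ref{val}. View $G$ as a Gram matrix. The
vertices of size $1$ are represented by unit vectors, which are equal for adjacent
vertices and orthogonal otherwise. Call the classes of equal unit vectors points.
By Corollary \ref{val}(i), all points consist of the same number $\lambda$ of
vertices. If a vertex of size $k$ is adjacent to $j$ points, then (\ref{one}) for
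the two sizes gives
$$\lambda(1-1/k)=\tau+1-\rho/k,\qquad \lambda j(1-1/k)=k(\tau+1-\rho/k).$$
So $j=k$. A vector of squared norm $k$ that has inner product $1$ with $k$
orthonormal vectors is their sum. Hence the vertices of size $k$ are $k$-sets of
points, adjacent when they intersect. By (\ref{two}), any two points are in exactly
one of these sets.
\end{proof}

It is shown in \cite[Lemma 3]{vDO} that a cone with three $\L$-eigenvalues is a
cone over a regular or biregular graph. The quadratic equation used there in fact
gives a complete answer.

\begin{prop}\label{cones}
If $\G$ is a cone, then it is a conference cone or a cone over a disjoint union of
cliques of equal order.
\end{prop}

\begin{proof}
Let $v$ have valency $n-1$. For $u\ne v$, the $(u,u)$-entry of $AD^{-1}A$ exceeds
the $(u,v)$-entry by $\frac1{n-1}$, so
$$td_u^2+\big(rs-t(n-1)\big)d_u+s-r-\tfrac1{n-1}=0.$$
By Lemma \ref{known}(ii), we may assume that two roots $k_1<k_2$ occur as
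valencies. Then $tk_1k_2+r-s<0$. Because $AD^{-1}A$ has no negative entries, it
follows from (\ref{vdo}) that a vertex of valency $k_1$ has no neighbor other than
$v$. Now apply Lemma \ref{known}(iii).
\end{proof}

\section{The classification}

In this section, we prove our main result.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\G$ be a
connected graph on $n$ vertices with three $\L$-eigenvalues $0<\theta_1<\theta_2$,
and let $\eps=\max\{1-\theta_1,\theta_2-1\}$. If $n>(2/\eps)^C$, then $\G$ is\\
{\rm (i)} a complete bipartite graph,\\
{\rm (ii)} a regular complete multipartite graph,\\
{\rm (iii)} a Latin square graph, or\\
{\rm (iv)} a Steiner graph $S(\D,\lambda)$.
\end{thm}

Put $B=2/\eps\ge2$. {\em Our asymptotic notation hides powers of $B$}: we write
$O(f)$ for a quantity of absolute value at most $B^cf$, and $\Omega(f)$ for a
quantity that is at least $B^{-c}f$, where $c$ is an absolute constant. So we have
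to show that $\G$ is in the list or $n=O(1)$.

\subsection{Reductions}

By Lemma \ref{known}(i), we may assume that $r>0$. Suppose that $s\ge2r$. From
$\tr P=0$ and $\tr P^3\ge0$ we obtain $m_2s(s^2-r^2)\le1-r^2$, so $m_2=O(1)$. We
now argue as for the absolute bound \cite{DGS}. The matrix $R=rD-A$ has rank
$m_2+1$, and $R\circ R+R$ is diagonal and non-singular. Hence
$n\le(m_2+1)(m_2+2)=O(1)$. So we may assume that $s<2r$, and then
$$\tau>\tfrac12,\qquad r\ge1/B,\qquad \rho=O(\tau),\qquad 1/x_u=O(1)\ \text{ for all }u.$$

If $\G$ is regular with valency $k$, then it is a primitive strongly regular graph
with smallest eigenvalue $-m$, where $m=sk$. By (\ref{one}), $m\le1/r$. If $m$ is
not an integer, then $\G$ is a conference graph and $n=(2m-1)^2$. Otherwise, Lemma
\ref{known}(iv) shows that $\G$ is in the list or $rk=O(1)$, and in the latter
case $n\le k^2+1=O(1)$. If $\G$ is a cone, then by Proposition \ref{cones} and
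Lemma \ref{known}(iii), it is a Steiner graph or $n=O(1)$.

For the rest of this section, we therefore assume that $s<2r$ and that $\G$ is
neither regular nor a cone. By (\ref{sums}) and (\ref{low}), we have
$n=O(\tau^2K)$. So Theorem \ref{main} follows from Propositions \ref{largeK} and
\ref{largetau} below.

\subsection{Light and heavy vertices}

\begin{prop}\label{largeK}
There is an absolute constant $c_1$ such that if $K\ge B^{c_1}$, then $\G$ is a
Steiner graph.
\end{prop}

\begin{proof}
The implied constants in this proof do not depend on $c_1$, which we take
sufficiently large. Let $L=K^{1/3}$. Call a vertex {\sl light} if its size is less
than $L$, and {\sl heavy} otherwise. Let $\Lambda$ and $H$ be the sets of light and
heavy vertices. By Corollary \ref{val}(ii), $H$ is not empty. By (\ref{two}), two
non-adjacent light vertices have no light common neighbor. So the components of the
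graph induced on $\Lambda$ are cliques, which we call the {\sl light cliques}.

Let $b_u=w(\G(u)\cap H)$. Then $b_u\le\rho x_u/L$, so for every vertex $u$,
\begin{equation}\label{light}
w(\G(u)\cap\Lambda)\ge\tau x_u\big(1-O(1/L)\big)\ge\tau x_u/2.
\end{equation}
In particular, light cliques have at least two vertices. If $u$ and $v$ are
distinct vertices of a light clique, then $\G(u)\setminus(\G(v)\cup\{v\})$ consists
of heavy vertices. Computing its weight gives
\begin{equation}\label{diff}
0\le\tau(x_u-1)+1-\frac1{x_v}+\frac{x_u(x_u-x_v)}K\le b_u.
\end{equation}
If $u$ has the largest size in its clique, and $x_v\ge1$, then it follows that
\begin{equation}\label{top}
\tau(x_u-1)\le b_u,\qquad\text{and so}\qquad x_u\le1+O(1/L).
\end{equation}
In any case, every light clique has a vertex of size at most $1+O(1/L)$.

\medskip\noindent{\em Step 1: every light clique has two vertices of size at least
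$1$.} Otherwise, since the sizes of adjacent vertices have product at least $1$,
there is a light clique $\{u,v\}$ with $x_v<1<x_u$. By (\ref{light}),
$\tau\le\tau x_ux_v\le1+O(1/L)$, while $\tau\ge1-x_ux_v/K$ by (\ref{two}). So both
$\tau$ and $x_ux_v$ are $1+O(1/L)$. As $x_u-x_v\ge1/\rho=\Omega(1)$, we get
$$x_v^2=x_ux_v-x_v(x_u-x_v)\le1-\Omega(1).$$
For every $z\ne v$, the inequality $w(\G(z)\cap\G(v))\le w(\G(v))$ gives
$x_z\le K(1+O(1/L))$. By (\ref{light}) for a heavy vertex, there is a second light
clique. Take $v'$ in it with $x_{v'}\le1+O(1/L)$, and a common neighbor $z$ of $v$
and $v'$. Then $1/x_z\le x_vx_{v'}/K$, so $x_v\ge1-O(1/L)$, a contradiction.

\medskip\noindent{\em Step 2: heavy vertices have size at least $K$, and light
vertices have size at least $1$.} By Step 1, (\ref{top}) applies to every light
clique $S$. So by (\ref{one}), both $w(S)$ and $|S|$ are at most
$(\tau+1)(1+O(1/L))$. By (\ref{light}), a heavy vertex has neighbors in two light
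cliques, so it has size at least $K/2$ by (\ref{two}). Hence $|H|=O(\tau^2)$ by
(\ref{sums}).

Let $S$ be a light clique with exactly $j$ vertices of size different from $1$, and
let $G_S$ be the corresponding principal submatrix of $G$. We claim that
$$\rk G_S-\frac{|S|}{\tau+1}\ge\frac j4.$$
Suppose that $j=0$, and let $u\in S$. The common neighbors of $u$ and a vertex of
size at least $1$ in another light clique show that $b_u\ge1/K$. So
$|S|=\tau+1+1/K-b_u\le\tau+1$, as required. If $j\ge1$, then $\rk G_S\ge2$ by
Step 1, and $\rk G_S\ge j-1$ because $G_S-J$ has rank $j$. So the left-hand side is
at least $\max\{1,j-2\}-O(1/L)\ge j/4$.

By (\ref{gram}), $\sum_S\rk G_S\le\rk G\le n/(\tau+1)$. Summing the claim thus shows
that at most $4|H|/(\tau+1)=O(\tau)$ light vertices have size different from $1$.
By (\ref{light}), every heavy vertex therefore has neighbors of size $1$ in two
light cliques, and so it has size at least $K$. Also, $\rho$ is an integer, being
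the valency of a vertex of size $1$. If $x_u<1$, then $x_u\le1-1/\rho$, and
(\ref{diff}) gives $0\le-r+O(1/L)$, which is false.

\medskip\noindent{\em Step 3: light vertices have size $1$.} Let $1+\eta$ be the
largest size of a light vertex, and suppose that $\eta>0$, so that
$\eta\ge1/\rho$. For a light vertex $u$, we have
\begin{equation}\label{count}
\sum_{v\sim u}\Big(1-\frac1{x_v}\Big)=(\rho-\tau)x_u-\frac{x_u^2}K.
\end{equation}
All terms of the sum are non-negative, so $u$ has at most $2(\rho-\tau)$ heavy
neighbors. By (\ref{top}), $r\le\tau\eta\le2(\rho-\tau)/K$. Hence $\rho-\tau\ge1$
and $\eta=O((1-r)/K)$. The light neighbors of $u$ contribute at most
$\rho x_u\eta=O((\rho-\tau)/K)$ to (\ref{count}), so $u$ has at least
$(\rho-\tau)/2$ heavy neighbors. Counting the edges between $\Lambda$ and $H$ gives
$\sum_{z\in H}x_z\ge(1-r)|\Lambda|/2$.

Now we estimate the sum in Theorem \ref{ident}(ii). Put
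$\sigma=\sum_{u\in\Lambda}(x_u-1)>0$. The sum of $(x_u-x_v)^2$ over all pairs of
light vertices is at most $\eta|\Lambda|\sigma$, so these pairs contribute at least
$-2\tau K^2\eta|\Lambda|\sigma$. A pair with $u$ light and $z$ heavy contributes at
least
$$\frac{x_z^2}2\cdot(x_u-1)x_z\cdot\frac{\tau K}{2x_z}\ge\frac14\tau K^2(x_u-1)x_z,$$
so together these pairs contribute at least $\tau K^2(1-r)|\Lambda|\sigma/8$. Pairs
of heavy vertices contribute non-negative terms. As $\eta<(1-r)/16$, the sum is
positive, a contradiction.

\medskip
So $\eta=0$. Now all terms in Theorem \ref{ident}(ii) are non-negative, and hence
zero. Thus all heavy vertices have size $K$, and Proposition \ref{steiner} applies.
\end{proof}

\subsection{Large cliques}

In the remaining case, we use a weighted form of the clique argument of Bose and
Laskar \cite{BL}. It shows that the size of a vertex is close to the number of
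large cliques containing it. The main work is to show that the two are equal.

\begin{prop}\label{largetau}
There is an absolute constant $c_2$ such that if $K<B^{c_1}$ and $\tau\ge B^{c_2}$,
then $\G$ is a Steiner graph.
\end{prop}

\begin{proof}
The implied constants may depend on $c_1$, but not on $c_2$, which we take
sufficiently large. By Corollary \ref{val}(ii) and (\ref{low}), $K>r^2$. So both
$K$ and $1/K$ are $O(1)$, and $n=O(\tau^2)$. Let $M\ge1$ be the largest size.

\medskip\noindent{\em Step 1: $M=O(\tau^{1/3})$.} In a negative term of Theorem
\ref{ident}(ii), both sizes are at most $K/r$. So the negative terms add up to
$O(\tau n^2)$. By (\ref{sums}), the average size is at most $1/r$, so at least
$n/2$ vertices $v$ have $x_v\le2/r$. Such a $v$ and a vertex $u$ with
$x_u\ge\max\{4,2K\}/r$ give a term of at least $\tau Kx_u^2/8$. It follows that
$\sum_ux_u^2=O(n)$. Summing Theorem \ref{ident}(i) over $u$ now shows that
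$\gamma=O(\tau)$, so
\begin{equation}\label{nbsum}
\sum_{v\sim u}x_v=(\tau-1)x_u^2+O(\tau x_u).
\end{equation}
If $x_u=M$, then the left-hand side is at most
$(\rho M\sum_vx_v^2)^{1/2}=O(\tau^{3/2}M^{1/2})$, and the claim follows.

\medskip\noindent{\em Step 2: the points.} Let $u\sim v$, and put
$S=\G(u)\cap\G(v)$ and $T=\G(u)\setminus(S\cup\{v\})$. By (\ref{two}),
$w(S)=\tau+O(M^2)$, and $w(S\setminus\G(z))=w(T\cap\G(z))+O(M^2)$ for $z\in S$.
Moreover,
$$\sum_{z\in S}\frac{w(T\cap\G(z))}{x_z}=\sum_{y\in T}\frac{w(S\cap\G(y))}{x_y}
\le\frac{|T|x_v}K=O(\tau M^2).$$
So the vertices $z\in S$ with $w(S\setminus\G(z))>\tau/3$ have total weight
$O(M^2)$. Any two other vertices of $S$ have common neighbors of weight at least
$\tau/3-O(M^2)>M^2/K$, so they are adjacent. Thus every edge is in a clique of
weight at least $\tau-O(M^2)$.

Call a maximal clique of weight more than $3\tau/4$ a {\sl point}. The union of two
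distinct points contains two non-adjacent vertices, so their intersection has
weight at most $M^2/K$. They cannot share an edge, because their union would then
have weight at most $\tau+O(M^2)$. So every edge is in exactly one point, and every
point has weight $\tau+O(M^2)$. If $u$ is in $k_u$ points, then (\ref{one}) gives
\begin{equation}\label{ku}
k_u\big(\tau+O(M^2)\big)=\tau x_u+O(M^2).
\end{equation}

By (\ref{gram}), $\rk G=O(\tau)$. A point $p$ has at most $\rk G+1$ vertices of size
different from $1$, and at most $w(p)$ of size $1$. So $|p|=O(\tau)$, and $p$ has a
vertex of size at most $|p|/w(p)=O(1)$. By (\ref{nbsum}) for this vertex, the sizes
in $p$ add up to $O(\tau)$. For a vertex of size $M$, (\ref{nbsum}) and (\ref{ku})
now give $(\tau-1)M^2=O(\tau M)$. Hence
$$M=O(1),\qquad w(p)=\tau+O(1),\qquad x_u=k_u+O(1/\tau).$$
Every point has $\Omega(\tau)$ vertices, and two points share at most one vertex.
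This has the following consequence.
\begin{itemize}
\item[$(*)$] Given $O(1)$ vertices and $O(1)$ points, every point $p$ has a vertex
that is none of these vertices, and that is in none of these points, except possibly
$p$ itself.
\end{itemize}

\noindent{\em Step 3: $x_u=k_u$ for all but $O(1)$ vertices.} Let $N$ be the
vertex-point incidence matrix. Then $F=G-NN^{\top}$ is diagonal, with entries
$x_u-k_u$. Let $U$ be the set of vertices with $x_u\ne k_u$, and let $\nu$ be the
number of points. From $\sum_pw(p)=\sum_uk_u/x_u=n+O(\tau)$ and (\ref{gram}), we get
$$\nu=n/\tau+O(1)=\rk G+O(1).$$
In particular, $|U|=\rk F=O(\tau)$.

Let $j$ be the dimension of the space of vectors in the column space of $G$ that
vanish outside $U$. The principal submatrix of $X^{-1/2}GX^{-1/2}$ on $U$ is
positive semidefinite with trace $|U|$, and at least $j$ of its eigenvalues are at
least $\tau+1$. So $j=O(1)$. Let $N_0$ consist of the rows of $N$ outside $U$. Then
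$N_0N_0^{\top}$ is the principal submatrix of $G$ outside $U$, which has rank
$\rk G-j$. So $\dim\ker N_0=O(1)$. For $y\in\ker G$, the vector $NN^{\top}y=-Fy$
vanishes outside $U$, so $N^{\top}y\in\ker N_0$. Therefore $F(\ker G)$ has
dimension $O(1)$. This dimension equals $|U|-j$, and so $|U|=O(1)$.

\medskip\noindent{\em Step 4: $U$ is empty.} Let $Z=N^{\top}X^{-1}N-(\tau+1)I$. For
distinct points $p$ and $p'$, the entry $Z_{pp'}$ is $1/x_u$ if $p\cap p'=\{u\}$,
and $0$ if they are disjoint. With ${\bf e}_u$ the unit vector of $u$, put
$$f=\frac{N^{\top}\jj}{(\rho+1)K},\qquad n_u=N^{\top}{\bf e}_u,\qquad
y_u=\big(X^{-1}G-(\tau+1)I\big){\bf e}_u-\frac{x_u}{(\rho+1)K}\,\jj.$$
Then $Gy_u=0$ by (\ref{gram}). If $u\notin U$, then $G{\bf e}_u=Nn_u$, so
$N^{\top}y_u=Zn_u-x_uf$, and the entries of $y_u$ on $U$ are $O(1)$. Hence
\begin{equation}\label{key}
\|Zn_u-x_uf\|^2=-y_u^{\top}Fy_u=O(1/\tau)\qquad(u\notin U).
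\end{equation}
At a point $p$ containing $u$, this says that
\begin{equation}\label{flag}
Z_{pp}+1=1/x_u+f_px_u+O(\tau^{-1/2}).
\end{equation}
The second divided difference of $k\mapsto1/k+f_pk$ at $k,k',k''$ is $1/(kk'k'')$.
The sizes outside $U$ are integers that are $O(1)$, so the vertices of
$p\setminus U$ have at most two distinct sizes.

Suppose that $u_0\in U$. As $\G$ is not a cone, some point does not contain $u_0$.
So by $(*)$, there are $u,u'\notin U$ with $u\sim u_0$ and $u'\not\sim u_0$. Put
$$y=y_u/x_u-y_{u'}/x_{u'},\qquad h=N^{\top}y=Zn_u/x_u-Zn_{u'}/x_{u'}.$$
By (\ref{key}), the entries of $h$ are $O(\tau^{-1/2})$. If a point $p$ is disjoint
from $U\cup\{u,u'\}$, and the sizes of its vertices are in $\{k,k'\}$, then $h_p$ is
an integer multiple of $1/(kk'x_ux_{u'})$, so $h_p=0$. Thus $h$ is supported on
$O(1)$ points. But $Nh=-Fy$ vanishes outside $U$, so $(*)$ shows that $h=0$. Hence
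$Fy=0$. This is a contradiction, because the entry of $y$ at $u_0$ is
$1/(x_{u_0}x_u)$.

\medskip\noindent{\em Step 5: the sizes.} Now $F=0$, so (\ref{key}) and (\ref{flag})
hold without error terms. Call a point $p$ {\sl mixed} if it has vertices of two
sizes $k'>k\ge2$. By (\ref{flag}), such a point satisfies
$$f_p=\frac1{kk'},\qquad Z_{pp}=\frac1k+\frac1{k'}-1<0,$$
and the other entries in its row of $Z$ are $0$, $1/k$, or $1/k'$.

Suppose that no vertex has size $1$. The matrix $Z$ maps the row space of $N$, which
has codimension $O(1)$, into the span of $f$. So $\rk Z=O(1)$. Let $Z'$ be its
principal submatrix on the mixed points with given $k$ and $k'$. Then
$Z'\circ(Z'-J/k)\circ(Z'-J/k')$ is diagonal and non-singular, and has rank at most
$(\rk Z+1)^3$. So there are only $O(1)$ mixed points. Every vertex is in at least two
points, so $(*)$ gives a point that is not mixed. Applying $(*)$ to this point gives
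a vertex that is in no mixed point. This vertex has the same size as all its
neighbors, which contradicts Corollary \ref{val}(iii).

So some vertex has size $1$. Let $p_0$ be its only point, which is not mixed. By
(\ref{key}), column $p_0$ of $Z$ equals $f$. For a mixed point $p$ this would give
$Z_{pp_0}=1/(kk')$, so there are no mixed points. The neighbors of a vertex of size
$1$ form a clique, so the vertices of size at least $2$ induce a connected graph.
Hence they all have the same size, and Proposition \ref{steiner} applies.
\end{proof}

This completes the proof of Theorem \ref{main}. Together with Lemma \ref{known}(i),
it gives the following.

\begin{cor}
For every $\theta>0$, all but finitely many connected graphs with three
$\L$-eigenvalues, one of which is $\theta$, are in the list of Theorem \ref{main}.
\end{cor}

\section{Small minimum valency}

The conference cones have minimum valency one, although their non-trivial
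eigenvalues tend to $1$. We show next that they have no analogue with any other
fixed minimum valency.

\begin{thm}\label{minval}
There is an absolute constant $C'$ with the following property. Let $\G$ be a
connected graph with three $\L$-eigenvalues, minimum valency $\delta$, and
$n>(2\delta)^{C'}$ vertices. Then $\G$ is a complete bipartite graph, a cone over a
disjoint union of cliques of equal order, or a conference cone.
\end{thm}

\begin{proof}
In this proof, $O$ and $\Omega$ hide powers of $2\delta$, and $C'$ is sufficiently
large. Put $\alpha=r-s$, $\beta=rs$, and $\bar d=2e/n$. Let $y$ be a vertex of
valency $\delta$, let $H=\G(y)$, and let $W$ be the set of the remaining vertices. By
(\ref{vdo}),
\begin{equation}\label{row}
\sum_{h\in H}\frac1{d_h}=t\delta^2+\beta\delta,\qquad
\sum_{h\in H\cap\G(u)}\frac1{d_h}=t\delta d_u+\alpha A_{yu}\quad(u\ne y).
\end{equation}
Let $h_0$ and $h_1$ have the largest and the smallest valency in $H$. As the
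diameter is two, $d_{h_0}\ge(n-1)/\delta$. By (\ref{row}), $\beta\le1/d_{h_1}$ and
$\alpha\le\sum_{h\ne h_1}1/d_h$. So
$\alpha+\beta\le\frac{\delta-1}\delta+\frac\delta{n-1}\le1-\frac1{2\delta}$. Because
$2et=1-\alpha-\beta$, we obtain
$$\frac1{2\delta n\bar d}\le t\le\frac2{n\bar d}.$$
We write $\E$ and $\Var$ for the mean and variance with respect to the distribution
$\pi_u=d_u/2e$. Note that $\Var(Pf)\le\eps^2\Var(f)$ for every vector $f$. Let
$m=\E(d)$. The diagonal of (\ref{vdo}) gives
\begin{equation}\label{diag}
\sum_{v\sim u}\frac1{d_v}=td_u^2+\beta d_u,\qquad\text{and hence}\qquad
\frac1{\bar d}=tm+\beta.
\end{equation}

\noindent{\em Step 1: $\bar d=O(1)$ or $\bar d=\Omega(n)$.} Since
$\beta\le1/\bar d$, (\ref{row}) shows that $d_u=\Omega(\bar d)$ for all $u\ne y$, and
that $\alpha=O(1/\bar d)$. So $\eps^2=\beta+\eps|\alpha|=O(1/\bar d)$. By
(\ref{diag}), $P$ maps the vector $(1/d_u)$ to $td+\beta\jj$. Therefore
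$t^2\Var(d)\le\eps^2\E(d^{-2})=O(\bar d^{\,-3})$, that is,
\begin{equation}\label{var}
\Var(d)=O(n^2/\bar d).
\end{equation}
The vertices of valency at most $2\bar d$ have total probability $\Omega(1)$, so
$m=O(\bar d+n/\sqrt{\bar d})$. It thus suffices to show that $\bar d=O(1)$ or
$m=\Omega(n)$. If $\beta\le1/(2\bar d)$, then $m=\Omega(n)$ by (\ref{diag}).
Otherwise $d_{h_1}\le2\bar d$, so by (\ref{row}), the neighbors of $h_1$ in $W$ have
valency $\Omega(n)$. There are $\Omega(\bar d)$ of them, unless $\bar d=O(1)$, and
again $m=\Omega(n)$.

\medskip\noindent{\em Step 2: the case $\bar d=O(1)$.} By (\ref{row}) for $u=h_0$,
$$s(\delta+1)\ge\beta\delta-\alpha\ge t\delta(d_{h_0}-\delta)=\Omega(1).$$
So Theorem \ref{main} applies. A regular graph of diameter two has $n\le\delta^2+1$.
Consider $S(\D,\lambda)$ with $\lambda\ge1$, $v>k$, and replication number $q$. Here
$\delta=q+\lambda-1$, and $k\le q$ by Fisher's inequality, so
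$n\le v(q+\lambda)\le\delta^2(\delta+1)$. This leaves the complete bipartite graphs
and the Steiner graphs with $v=k$, as required.

\medskip
From now on $\bar d=\Omega(n)$. So all valencies except $d_y$ are $\Omega(n)$, and
$\eps^2=O(1/n)$.

\medskip\noindent{\em Step 3: the valency is constant on $W$ and on $H$.} By
(\ref{var}), $\sum_{v\ne y}|1/d_v-1/m|=O(n^{-1/2})$, and so
$1/\bar d=\E(d^{-1})=1/m+O(n^{-3/2})$. Now (\ref{diag}) gives
$$td_u(d_u-m)=A_{yu}/\delta+O(n^{-1/2})\qquad(u\ne y).$$
Hence $d_u=m+O(\sqrt n)$ on $W$ and $d_u=m'+O(\sqrt n)$ on $H$, where $m'>m$
satisfies $tm'(m'-m)=1/\delta$. By (\ref{row}), the number of neighbors in $H$ is
then constant up to $O(n^{-1/2})$, both on $W$ and on $H$. So it is constant, say
$c$ on $W$ and $a$ on $H$.

Let $f_u=1/d_u-\kappa$ for $u\in W$ and $f_u=0$ otherwise, where $\kappa=O(1/n)$ is
chosen such that $\E(f)=0$. For $u\in W$, we have
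$(Pf)_u=td_u+\kappa c/d_u+\beta-t\delta-\kappa$. So for $u,v\in W$,
$$(Pf)_u-(Pf)_v=-(td_ud_v-\kappa c)(f_u-f_v),$$
and $td_ud_v-\kappa c=\Omega(1)$. Square this, and sum over $u,v\in W$ with weights
$\pi_u\pi_v$. We get $\E(f^2)=O(\E((Pf)^2))=O(\E(f^2)/n)$, so $f=0$. Thus the
vertices of $W$ have the same valency $k$. For $u\in H$, (\ref{row}) and (\ref{diag})
give
$$td_u^2+\beta d_u=\frac1\delta+t\delta d_u+\alpha+\frac{d_u-1-a}k.$$
This quadratic equation has only one positive root, because
$1/\delta+\alpha-(1+a)/k>0$. So the vertices of $H$ have the same valency $\ell$.

\medskip\noindent{\em Step 4: $\delta=1$.} By (\ref{row}), $t=c/(\delta k\ell)$ and
$\beta=1/\ell-c/(k\ell)$. With $z=k/\ell$, the equations (\ref{diag}) for $W$ and $H$
become
$$z\Big(1+\frac c\delta\Big)=1+\frac{2c-c/z}\ell,\qquad
z\Big(1-\frac1\delta\Big)=1-\frac c\delta+\frac{az+c-1-a}\ell.$$
Multiply the first by $1-1/\delta$ and the second by $1+c/\delta$, and compare. This
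gives $(c^2-\delta)/\delta^2=O(1/n)$, so $\delta=c^2$. The same comparison now gives
the exact equation
$$(1-1/c)(2c-c/z)=az+c-1-a.$$
Substituting $z=c/(c+1)+O(1/n)$, we find that $a=c-1/c+O(1/n)$. As $a$ is an integer,
$c=1$. So $\delta=1$, and Lemma \ref{known}(iii) finishes the proof.
\end{proof}

Theorems \ref{main} and \ref{minval} give the following bounds on the number of
valencies. The numbers two and three are attained by the Steiner graphs and the
conference cones.

\begin{cor}
The graph $\G$ has at most two distinct valencies if $n>(2/\eps)^C$, and at most three
if $n>(2\delta)^{C'}$. In general, it has at most
$\max\{3,\min\{(2/\eps)^C,(2\delta)^{C'}\}\}$ distinct valencies.
\end{cor}

\section{Affine planes}

When both non-trivial eigenvalues are close to $1$, there are many more non-regular
examples. To show this, we adapt the construction of strongly regular graphs by
Wallis \cite{W} and Fon-Der-Flaass \cite{F}. For the adjacency matrix, Greaves and Yip
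\cite{GY} obtained biregular graphs with three eigenvalues from a related
construction.

Let $m\ge4$ be a power of two, and consider the affine plane $AG(2,m)$. For each of
its $m+1$ parallel classes $i$, choose a Hadamard matrix $H_i$ of order $m$. Index its
rows by the lines of class $i$, and its columns by the other classes. The vertices of
our graph are the points of the plane and the {\sl signed lines} $(\ell,\sigma)$, with
$\sigma=\pm1$. A point is adjacent to $(\ell,\sigma)$ if it lies on $\ell$. For
$\ell$ and $\ell'$ in distinct classes $i$ and $j$, the vertices $(\ell,\sigma)$ and
$(\ell',\sigma')$ are adjacent if $\sigma H_i(\ell,j)=\sigma'H_j(\ell',i)$. There are
no other edges.

\begin{prop}\label{affine}
This graph has $n=3m^2+2m$ vertices, valencies $2(m+1)$ and $m(m+1)$, and
$\L$-eigenvalues $0$ and $1\pm\frac1{m+1}$. It is not in the list of Theorem
\ref{main}. As $m\to\infty$, the construction gives at least $n^{(1/6-o(1))n}$
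non-isomorphic graphs with the same $\L$-spectrum.
\end{prop}

\begin{proof}
The valencies are clear. Give the points size $2$ and the signed lines size $m$. We
check (\ref{one}) and (\ref{two}) with $\tau=1$ and $K=2m$. The neighbors of a point
have weight $2+2/m$, and those of a signed line have weight $m+m/2$. Two points have
two common neighbors, of total weight $2/m$. A point and a signed line have one common
neighbor in each of $m$ classes, of total weight $1$.

For two signed lines, the weight has to be $m/2$. If the lines are equal, then the
common neighbors are $m$ points. If they are distinct and parallel, then by
orthogonality of rows, there are $m$ common neighbors in each of $m/2$ classes. If they
meet, then the common neighbors are one point and, by orthogonality of columns, $m/2$
signed lines in each of $m-1$ classes. In each case the weight is $m/2$. So
$P^2-I/(m+1)^2$ has rank one, which gives the eigenvalues. Their multiplicities are
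determined by $\tr P=0$. The graph is neither regular nor bipartite, and it has no
vertex of size $1$, so it is not in the list by Proposition \ref{steiner}.

The graph determines every column of every $H_i$ up to sign. So permuting the columns
gives $(m!)^{m+1}$ distinct graphs on the same vertex set. An isomorphism between two of
them induces a collineation of the plane, and is determined by it up to the signs of the
lines. There are at most $m^7$ collineations. So there are at least
$(m!)^{m+1}/(m^72^{m(m+1)})=n^{(1/6-o(1))n}$ isomorphism classes.
\end{proof}

\section{Concluding remarks}

Proposition \ref{affine} shows that Theorems \ref{main} and \ref{minval} are best
possible up to the values of $C$ and $C'$. Our proofs are effective, but we have not
determined the best exponents. The point graphs of the generalized quadrangles of order
$(q^2,q)$ have about $q^5$ vertices and $\eps$ about $1/q$, so $C\ge5$. The Steiner
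graphs $S(\D,q)$, with $\D$ a projective plane of order $q$, have about $q^3$ vertices
and $\delta=2q$, so $C'\ge3$.

We have not settled whether the number of distinct valencies is bounded by an absolute
constant. We know of no example with four valencies, and of none with three other than
the conference cones. By our results, any further example with at least three valencies
has minimum valency at least $\frac12n^{1/C'}$, and both its non-trivial eigenvalues lie
within $2n^{-1/C}$ of $1$.

\end{document}
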